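\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\ch}{\operatorname{ch}}

\title{A case-free classification of gauge groups over Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact connected Lie group $G$ with infinite cyclic fundamental group, Kameko, Kishimoto and Takeda studied $G$-gauge groups over Riemann surfaces through a Samelson product, whose order they computed case by case. We replace this computation by one short argument in $K$-theory and give direct proofs of their theorems. We also show that their sufficient condition for two gauge groups to be locally homotopy equivalent is necessary for every such $G$.
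\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a principal bundle covering the identity of the base form a topological group, called its \emph{gauge group}. If the base is a fixed finite complex and the structure group is a fixed compact connected Lie group, then only finitely many homotopy types of gauge groups occur, by a theorem of Crabb and Sutherland \cite{CS}. It is then natural to ask which bundles give the same type. Over Riemann surfaces, the unitary case was studied by Atiyah and Bott \cite{AB}, Sutherland \cite{S} and Theriault \cite{T1,T3}. Kameko, Kishimoto and Takeda \cite{KKT} treated all structure groups with infinite cyclic fundamental group, and the purpose of this paper is to simplify their proofs.

Throughout, $G$ is a compact connected Lie group such that $\pi_1(G)$ is infinite cyclic, with generator $\epsilon$. We can write
\[
  G=(S^1\times H)/C
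\]
with $H$ compact and simply-connected and $C$ finite and central. Following \cite{KKT}, let $s(G)$ be the order of the image of $C$ under the projection to $H$.

\begin{example}
For $G=U(n)$ we have $H=SU(n)$, and $C$ maps onto the center of $H$. So $s(U(n))=n$.
\end{example}

We also fix a compact connected Riemann surface $X$ of genus $g$. Principal $G$-bundles over $X$ are classified by $\pi_1(G)$, and we write $\G_k(X,G)$ for the gauge group of the bundle with class $k\epsilon$. Disconnected spaces are localized componentwise. The first theorem is the main result of \cite{KKT}.

\begin{theorem}\label{sufficient}
Whenever $(k,s(G))=(l,s(G))$, the localizations of $\G_k(X,G)$ and $\G_l(X,G)$ at each prime, and at zero, are homotopy equivalent.
\end{theorem}

The converse is obtained in \cite{KKT} for groups locally isomorphic to $S^1\times SU(n)^r$ or $S^1\times SU(4n-2)^a\times Sp(2n-1)^b$, extending the case of $U(p)$, with $p$ prime, in \cite{T3}. We remove this restriction.

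\begin{theorem}\label{necessary}
If the localizations of $\G_k(X,G)$ and $\G_l(X,G)$ at each prime are homotopy equivalent, then $(k,s(G))=(l,s(G))$.
\end{theorem}

Behind the classification lies the following theorem, whose proof occupies most of \cite{KKT}.

\begin{theorem}\label{Samelson}
The order of the Samelson product $\langle\epsilon,1_G\rangle\colon S^1\wedge G\to G$ equals $s(G)$.
\end{theorem}

The difficulty is the lower bound for the order. In \cite{KKT} it is checked for each simple Lie group, using Bott's computation for $U(n)$ \cite{B} and the mod 2 or mod 3 cohomology of $BPSp(n)$, $BSO(n)$, $BSpin(n)$, $PO(4n)$, $Ad(E_6)$ and $BAd(E_7)$. We use only Hodgkin's description of $K^*(H)$. If the order were too small, then modulo some prime one of Hodgkin's generators would be an eigenvector, with non-zero eigenvalue, of a nilpotent operator.

We also recover the decomposition which is applied in \cite{KKT} to the homotopy groups of moduli spaces of stable vector bundles.

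\begin{theorem}\label{decomposition}
There is a homotopy equivalence
\[
  \G_k(X,G)\simeq G\times(\Omega G)^{2g}\times\Omega^2G
\]
for $k$ divisible by $s(G)$. After localizing at a prime not dividing $s(G)$, there is such an equivalence for all $k$.
\end{theorem}

The paper is organized as follows. Section \ref{gauge} describes gauge groups by clutching functions and proves Theorems \ref{sufficient} and \ref{decomposition}, neither of which needs the lower bound. Section \ref{Lie} proves Theorem \ref{Samelson}. Section \ref{converse}, which serves only for Theorem \ref{necessary}, distinguishes gauge groups by counting maps into them. No result of \cite{KKT} is assumed.

\section{Gauge groups and Samelson products}\label{gauge}

In this section we identify $\G_k(X,G)$ in terms of a commutator map and deduce Theorems \ref{sufficient} and \ref{decomposition}. The ingredients are known: the relation to Samelson products goes back to Whitehead and Lang \cite{L}, the splitting is due to Theriault \cite{T1} for $U(n)$, the comparison of homotopy fibers is a case of his lemma in \cite{T2}, and the upper bound is in \cite{KKT}. In our setting each takes a few lines, so we include proofs.

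We abbreviate $s(G)$ to $s$ and $\G_k(X,G)$ to $\G_k$, and $[A,B]$ denotes the set of based homotopy classes. Let $S\subset G$ be the image of $S^1$, which is a central circle.

\begin{lemma}\label{circle}
The map $H\to G$ is injective, $S\cap H$ has order $s$, and $s\epsilon$ is represented by an isomorphism $\zeta\colon S^1\to S$.
\end{lemma}

\begin{proof}
Let $\overline{H}$ be the image of $H$. Then $G/\overline{H}$ is a circle, and the sequence
\[
  0\to\pi_1(\overline{H})\to\pi_1(G)\to\pi_1(G/\overline{H})\to 0
\]
is exact. The last two groups are infinite cyclic, so the map between them is an isomorphism and $\pi_1(\overline{H})=0$. Hence the covering $H\to\overline{H}$ is an isomorphism. Now $S\cap H$ is the projection of $C$ to $H$, so $S\to G/H$ is an $s$-fold covering. This gives the last claim.
\end{proof}

Thus $H$ is a 2-connected normal subgroup containing all commutators, and $\Omega H$ is homotopy equivalent to the identity component of $\Omega G$. For a based loop $\gamma\colon S^1\to G$ representing $k\epsilon$, define
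\[
  \partial_k\colon G\to\Omega H,\qquad\partial_k(x)(t)=\gamma(t)x\gamma(t)^{-1}x^{-1}.
\]
Its homotopy class depends only on $k$. Under the isomorphism of abelian groups $[G,\Omega H]\cong[S^1\wedge G,G]$, the map $\partial=\partial_1$ corresponds to $\langle\epsilon,1_G\rangle$. Let $F_k$ be the homotopy fiber of $\partial_k$, which is connected because $\pi_2(H)=0$. Let $\lambda_m\colon\Omega H\to\Omega H$ be precomposition with $t\mapsto t^m$.

\begin{lemma}\label{upper}
We have $\partial_{mk}\simeq\lambda_m\circ\partial_k$ and $\partial_{k+s}\simeq\partial_k$. In particular, $\partial_k=k\partial$ and $s\partial=0$ in $[G,\Omega H]$.
\end{lemma}

\begin{proof}
Represent $mk\epsilon$ by $\gamma(t^m)$ and $(k+s)\epsilon$ by $\gamma(t)\zeta(t)$, and note that $\zeta(t)$ is central.
\end{proof}

\begin{proposition}\label{splitting}
There is a homotopy equivalence $\G_k\simeq(\Omega G)^{2g}\times F_k$.
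\end{proposition}

\begin{proof}
Write $X=X_0\cup_{S^1}D^2$, with basepoint $1\in S^1$, and construct the bundle by gluing trivial bundles along $\gamma$. Then $\G_k$ is the group of pairs of maps $f\colon X_0\to G$ and $f'\colon D^2\to G$ such that $f=\gamma f'\gamma^{-1}$ on $S^1$. Restriction $\map(X_0,G)\to\map(S^1,G)$ is a fibration and $D^2$ is contractible, so $\G_k$ is homotopy equivalent to the subgroup $\Gamma$ on which $f'$ is a constant $x$. The map $(f,x)\mapsto(x,fx^{-1})$ identifies $\Gamma$ with the pullback of
\[
  G\xrightarrow{\ \partial_k\ }\Omega G\xleftarrow{\ r\ }\map_*(X_0,G)\simeq(\Omega G)^{2g},
\]
where $r$ is restriction to $S^1$. As $r$ is a fibration, this is a homotopy pullback. The boundary of $X_0$ is a product of commutators and $\Omega G$ is homotopy commutative, so $r$ is null-homotopic. Hence $\Gamma\simeq(\Omega G)^{2g}\times F_k$.
\end{proof}

For $X=S^2$, the group $\Gamma$ is a model of $F_k$. So we may regard $F_k$ as a topological group and $F_k\to G$ as a homomorphism.

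\begin{proposition}\label{local}
If $(k,s)$ and $(l,s)$ have the same $p$-part for a prime $p$, then $(\G_k)_{(p)}\simeq(\G_l)_{(p)}$.
\end{proposition}

\begin{proof}
Write $s=p^em$ with $m$ prime to $p$. Since $k$ and $l$ generate the same subgroup of $\Z/p^e$, there is $a$ prime to $p$ such that $ak\equiv l\bmod p^e$. Then $mak\equiv ml\bmod s$. By Lemma \ref{upper}, $\lambda_{ma}$ and $\lambda_m$ induce maps over $G$
\[
  F_k\longrightarrow F_{mak}\simeq F_{ml}\longleftarrow F_l.
\]
On homotopy groups, $\lambda_{ma}$ and $\lambda_m$ are multiplications by integers prime to $p$. So both arrows are $p$-local equivalences by the five lemma, and Proposition \ref{splitting} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Proposition \ref{local} applies at every prime, and a $p$-local equivalence induces a rational one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomposition}]
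If $s$ divides $k$, then $\partial_k$ is null-homotopic by Lemma \ref{upper}. So $F_k\simeq G\times\Omega^2G$, and we apply Proposition \ref{splitting}. If $p$ does not divide $s$, then $(\G_k)_{(p)}\simeq(\G_0)_{(p)}$ for all $k$ by Proposition \ref{local}.
\end{proof}

\section{Samelson products in Lie groups}\label{Lie}

In this section we prove Theorem \ref{Samelson}. We work with the adjoint bundle, as Crabb and Sutherland \cite{CS} do, and with the equivariant form of Hodgkin's generators, which appears in \cite{BZ}. For earlier uses of $K$-theory to detect Samelson products in specific groups, see \cite{HK}.

First, we recall some $K$-theory \cite{A}. A complex vector bundle $V$ over a finite complex $B$, together with an automorphism $\alpha$, defines by clutching a class $[V,\alpha]\in K^{-1}(B)$. This class is natural in $B$, and $[V'\otimes V,1\otimes\alpha]=[V'][V,\alpha]$ for any bundle $V'$. A representation $\rho\colon H\to U(n)$ is an automorphism of the trivial bundle $H\times\C^n$, and we denote its class by $\beta(\rho)\in K^{-1}(H)$.

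\begin{theorem}[Hodgkin \cite{H}]\label{Hodgkin}
Let $\rho_1,\ldots,\rho_r$ be the fundamental representations of a compact simply-connected Lie group $H$. Then $K^*(H)$ is the exterior algebra over $\Z$ on $\beta(\rho_1),\ldots,\beta(\rho_r)$.
\end{theorem}

We need only that $K^{-1}(H)$ is torsion free and that no $\beta(\rho_i)$ is divisible by a prime. Let $L$ be the line bundle over $S^2$ with clutching function $t\mapsto t$, and put $u=[L]-1$. Then $u^2=0$, and Bott periodicity gives
\[
  K^{-1}(S^2\times H)=K^{-1}(H)\oplus uK^{-1}(H),
\]
where the first component is the restriction to $*\times H$.

\begin{lemma}\label{nilpotent}
Suppose that $\Phi\colon S^2\times H\to H$ is the identity on $*\times H$. Define an endomorphism $\theta$ of $K^{-1}(H)$ by $\Phi^*(x)=x+u\theta(x)$. Then $\theta$ is nilpotent.
\end{lemma}

\begin{proof}
In rational cohomology, $\Phi^*(a)=a+\ch(u)\theta'(a)$, where $\ch(u)$ generates $H^2(S^2;\Q)$ and $\theta'$ lowers degrees by two. So $\theta'$ is nilpotent. The Chern character is injective on the torsion free group $K^{-1}(H)$, and $\ch\circ\,\theta=\theta'\circ\ch$ by naturality.
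\end{proof}

Next, we choose a representation.

\begin{lemma}\label{representation}
For each prime $p$ dividing $s$, there is $\rho\colon G\to U(n)$ such that $\rho|_H$ is fundamental and $\rho(\zeta(t))$ is the scalar $t^w$ with $w$ prime to $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{circle}, an element of order $p$ in $S$ lies in $H$. The fundamental weights generate the character group of a maximal torus of $H$, so some fundamental representation is non-trivial on this element. By Schur's lemma, $S\cap H$ acts on that representation through a character. Extend this character to $S$, say $\zeta(t)\mapsto t^w$. Then we get a representation of $G=SH$, and $w$ is prime to $p$ because the chosen element acts non-trivially.
\end{proof}

Now we can prove the lower bound.

\begin{proposition}\label{lower}
The restriction $\partial|_H\in[H,\Omega H]$ has order $s$.
\end{proposition}

\begin{proof}
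Suppose not. By Lemma \ref{upper}, $\partial_{s/p}|_H$ is null-homotopic for some prime $p$ dividing $s$. Take $\rho$ and $w$ as in Lemma \ref{representation}, and put $\beta=\beta(\rho|_H)$. Let $\gamma$ represent $(s/p)\epsilon$, and let $P$ be the principal $G$-bundle over $S^2=D_+\cup D_-$ with clutching function $\gamma$, where the basepoint is in $D_+$. Form the bundles
\[
  E=P\times_GH\quad\text{and}\quad V=P\times_G\C^n,
\]
where $G$ acts on $H$ by conjugation and on $\C^n$ by $\rho$. Each fiber of $E$ acts through $\rho$ on the corresponding fiber of $V$.

The bundle $E$ is obtained by gluing $D_+\times H$ to $D_-\times H$ along $(t,h)\mapsto(t,\gamma(t)h\gamma(t)^{-1})$. By assumption, the map $(t,h)\mapsto\gamma(t)h\gamma(t)^{-1}h^{-1}$ extends to $\nu\colon D_-\times H\to H$. So there is a map over $S^2$
\[
  \phi\colon S^2\times H\to E,\qquad
  \phi(z,h)=\begin{cases}(z,h)&z\in D_+\\(z,\nu(z,h)h)&z\in D_-.\end{cases}
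\]
Letting $\phi(z,h)$ act on $V_z$, we get an automorphism of the pullback of $V$ to $S^2\times H$. Its class $\xi\in K^{-1}(S^2\times H)$ restricts to $\beta$ on $*\times H$. Hence
\[
  \xi=\beta+uy\quad\text{for some }y\in K^{-1}(H).
\]

We pull everything back along a based map $d\colon S^2\to S^2$ of degree $p$. The bundle $d^*P$ has class $s\epsilon$, so it is isomorphic to the bundle with clutching function $\zeta$. As $G$ is connected, the isomorphism can be chosen to preserve the trivializations over the basepoint. Since $\zeta$ is central, it gives
\[
  d^*E=S^2\times H\quad\text{and}\quad d^*V=L^w\otimes\C^n,
\]
with $h\in H$ acting by $1\otimes\rho(h)$. Thus $d^*\phi$ has the form $(z,h)\mapsto(z,\Phi(z,h))$ with $\Phi(*,h)=h$, and $(d\times1)^*\xi=[L]^w\Phi^*(\beta)$. Since $d^*u=pu$, this reads
\[
  \beta+puy=(1+wu)(\beta+u\theta(\beta)),
\]
where $\theta$ is as in Lemma \ref{nilpotent}. Comparing the coefficients of $u$, we obtain
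\[
  \theta(\beta)\equiv-w\beta\mod pK^{-1}(H).
\]
As $\theta$ is nilpotent, $w^N\beta$ is divisible by $p$ for large $N$. But $w$ is prime to $p$, so this contradicts Theorem \ref{Hodgkin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Samelson}]
The order of $\partial$ divides $s$ by Lemma \ref{upper}, and it is a multiple of $s$ by Proposition \ref{lower}.
\end{proof}

\section{Proof of Theorem \ref{necessary}}\label{converse}

In this section we distinguish the spaces $F_k$ by the cardinality of $[Y,F_k]$. Such counts are used for specific complexes $Y$ in \cite{HK}. Here we let $Y$ vary, in the spirit of Lov\'asz's counting of homomorphisms \cite{Lo}.

We call a finite complex $Y$ a \emph{torsion complex} if $\widetilde{H}_*(Y;\Q)=0$. Let $T$ be a connected topological group with finitely generated homotopy groups. Then $[Y,T]$ is a finite nilpotent group, and $[Y,T_{(q)}]$ is its localization at the prime $q$, that is, its Sylow $q$-subgroup \cite[Chapter II]{HMR}. Hence
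\begin{equation}\label{product}
  |[Y,T]|=\prod_q|[Y,T_{(q)}]|.
\end{equation}

\begin{lemma}\label{count}
Suppose that $a$ divides $b$, and that a map $f\colon Y\to G$ from a torsion complex satisfies $\partial_a\circ f\ne0$ and $\partial_b\circ f=0$ in $[Y,\Omega H]$. Then $|[Y,F_a]|<|[Y,F_b]|$.
\end{lemma}

\begin{proof}
Let $I_k=\{x\in[Y,G]\mid k(\partial\circ x)=0\}$, and let $J$ be the image of $(\Omega\partial)_*\colon[Y,\Omega G]\to[Y,\Omega^2H]$. By the fibration sequence of $\partial_k=k\partial$, the homomorphism $[Y,F_k]\to[Y,G]$ has image $I_k$, and its kernel is in bijection with $[Y,\Omega^2H]/kJ$. So
\[
  |[Y,F_k]|=|I_k|\cdot|[Y,\Omega^2H]/kJ|.
\]
Now $bJ\subset aJ$ and $I_a\subset I_b$, and $f$ belongs to $I_b$ but not to $I_a$.
\end{proof}

We produce such a map $f$ in two steps.

\begin{lemma}\label{order p}
If $\partial_a|_H$ has order $p^e>1$ for a prime $p$, then there are a 2-connected finite complex $A$ and a map $f\colon A\to H$ such that $\partial_a\circ f$ has order $p$.
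\end{lemma}

\begin{proof}
Choose a finite complex with trivial 2-skeleton which is homotopy equivalent to $H$. Let $\iota\colon A\to H$ be its first skeleton on which $\partial_a$ is essential, and put $n=\dim A$. Let $\gamma$ represent $a\epsilon$, and regard $\gamma$ and $\iota$ as elements of the group $[S^1\times A,G]$. Their commutator $c=\gamma\iota\gamma^{-1}\iota^{-1}$ is the image of $\partial_a\circ\iota$ under the standard injective homomorphism
\[
  [A,\Omega H]\cong[S^1\wedge A,G]\to[S^1\times A,G].
\]
By the minimality of $A$, $c$ factors through $B=S^1\wedge(A/A^{(n-1)})$, a wedge of $(n+1)$-spheres. So the commutator of $\iota$ and $c$ factors through $A\wedge B$. This space is $(n+1)$-connected and $\dim(S^1\times A)=n+1$, so $\iota$ and $c$ commute. Then $\gamma\iota\gamma^{-1}=c\iota$ implies $\gamma\iota^m\gamma^{-1}\iota^{-m}=c^m$, that is,
\[
  \partial_a\circ\iota^m=m(\partial_a\circ\iota).
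\]
The order of $\partial_a\circ\iota$ is $p^i$ for some $i\ge1$, and we take $f=\iota^m$ with $m=p^{i-1}$.
\end{proof}

The second step uses the fiber of rationalization, a familiar device in the theory of phantom maps \cite{M}.

\begin{lemma}\label{torsion}
Let $\kappa\colon A\to\Omega H$ be an essential map from a 2-connected finite complex. Then there are a torsion complex $Y$ and a map $j\colon Y\to A$ such that $\kappa\circ j$ is essential.
\end{lemma}

\begin{proof}
The abelian group $[A,\Omega H]$ is finitely generated, so there is $N\ge1$ such that $\kappa$ is not divisible by $N$. Let $Z$ be the homotopy fiber of the $N$-th power map of $H$. It is simply-connected and has finite homotopy groups. By the fibration sequence $\Omega H\xrightarrow{N}\Omega H\to Z$, the composite $\kappa'\colon A\xrightarrow{\kappa}\Omega H\to Z$ is essential.

Let $W$ be the homotopy fiber of the rationalization $A\to A_{(0)}$. It is simply-connected and its homotopy groups are countable torsion groups, so we may take it to be a countable complex with trivial 1-skeleton. The fiber $\Omega A_{(0)}$ of $W\to A$ is a simply-connected rational space. Hence $W\to A$ is an isomorphism in cohomology with finite coefficients, and $\kappa'$ is essential on $W$ by obstruction theory. Write $W$ as an increasing union of finite subcomplexes $B_i$. The groups $[\Sigma B_i,Z]$ are finite, so their $\lim^1$ vanishes. By the Milnor exact sequence, $\kappa'$ is essential on some $B=B_i$.

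It remains to extend $B\to W$ over a torsion complex containing $B$. Let $n>0$ be the least degree with $H_n(B;\Q)\ne0$. Since $B$ is simply-connected, the rational Hurewicz theorem gives elements of $\pi_n(B)$ which map to a basis of $H_n(B;\Q)$. After replacing them by non-zero multiples, they vanish in the torsion group $\pi_n(W)$. Attach $(n+1)$-cells along them and extend the map to $W$. This kills $H_n(B;\Q)$ and changes no other rational homology group. After finitely many such steps we reach a torsion complex $Y\supset B$ with a map $j\colon Y\to W\to A$. Then $\kappa'\circ j$ is essential, and hence so is $\kappa\circ j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
Suppose that $(k,s)\ne(l,s)$. By symmetry, we may assume that for some prime $p$ the $p$-part of $(k,s)$ is smaller than that of $(l,s)$. Let $a$ and $b$ be the positive divisors of $s$ such that $s/a$ and $s/b$ are powers of $p$, and whose $p$-parts are those of $(k,s)$ and $(l,s)$, respectively. Then $pa$ divides $b$.

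By Proposition \ref{local}, $\G_a$ and $\G_b$ are $q$-locally equivalent for every prime $q\ne p$. By the same proposition and the hypothesis,
\[
  (\G_a)_{(p)}\simeq(\G_k)_{(p)}\simeq(\G_l)_{(p)}\simeq(\G_b)_{(p)}.
\]
By Proposition \ref{splitting}, the components of $\G_a$ and $\G_b$ have the homotopy types of $(\Omega H)^{2g}\times F_a$ and $(\Omega H)^{2g}\times F_b$, respectively. Applying \eqref{product} to them and cancelling $|[Y,\Omega H]|^{2g}$, we get $|[Y,F_a]|=|[Y,F_b]|$ for every torsion complex $Y$.

On the other hand, $\partial_a|_H$ has order $s/a$ by Proposition \ref{lower}, and this is a non-trivial power of $p$. By Lemmas \ref{order p} and \ref{torsion}, there is a map $f\colon Y\to H$ from a torsion complex such that $\partial_a\circ f$ has order $p$. Then $\partial_b\circ f=0$, and Lemma \ref{count} gives $|[Y,F_a]|<|[Y,F_b]|$, a contradiction.
\end{proof}

\end{document}
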